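\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}

\begin{document}
\title[The Calder\'on problem for the kinetic Fokker--Planck equation]{The Calder\'on problem for the kinetic Fokker--Planck equation with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover coefficients of the kinetic Fokker--Planck equation that depend on time, position and velocity from measurements on the spatial boundary. In every dimension, particles entering and leaving in an arbitrarily narrow cone around one direction determine any bounded measurable absorption. Under a priori bounds the determination is logarithmically stable. For convex domains in dimension at least two, an arbitrarily small boundary patch determines both force and absorption up to the natural gauge, provided that they converge exponentially fast at large velocities to functions of time and position.
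\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq1$, be a bounded open set with smooth boundary and outer normal $\nu$. Fix a friction constant $\gamma\geq0$. The kinetic Fokker--Planck, or Kramers, equation is
\begin{equation}\label{kfp}
\partial_tu+v\cdot\nabla_xu+\operatorname{div}_v\big((b-\gamma v)u\big)-\Delta_vu+qu=0
\quad\text{in }\R\times\Omega\times\R^d.
\end{equation}
The force $b(t,x,v)\in\R^d$ and the absorption $q(t,x,v)$ are bounded Borel functions, extended by zero for $x\notin\overline\Omega$. The Calder\'on problem for \eqref{kfp} asks whether they can be found by sending particles into $\Omega$ and recording those that come out. The incoming and outgoing boundaries are
\[
\Sigma_\pm=\{(t,x,v):x\in\partial\Omega,\ \pm v\cdot\nu(x)>0\}.
\]

We define the measurements through the particles themselves. A particle injected at $z=(t,x,v)\in\Sigma_-$ follows the Langevin equation
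\begin{equation}\label{sde}
dX_s=V_s\,ds,\qquad dV_s=(b(Z_s)-\gamma V_s)\,ds+\sqrt2\,dW_s,
\end{equation}
where $Z_s=(s,X_s,V_s)$ and $W$ is a Brownian motion. Put $\tau=\inf\{s>t:X_s\notin\Omega\}$. For a bounded Borel function $g$ with compact support in $\Sigma_+$, the \emph{albedo operator} is
\begin{equation}\label{albedo}
\A_{b,q}g(z)=\E_z\Big[g(Z_\tau)\exp\Big(-\int_t^\tau q(Z_s)\,ds\Big)\Big].
\end{equation}
The integrand is zero if $\tau=\infty$ or $Z_\tau\notin\Sigma_+$. The kernel of $\A_{b,q}$ is the outgoing flux produced by a point source at $z$. Formula \eqref{albedo} is the Feynman--Kac solution of the boundary value problem for the backward operator
\[
L_{b,q}=\partial_t+v\cdot\nabla_x+(b-\gamma v)\cdot\nabla_v+\Delta_v-q.
\]
Partial data correspond to open sets $D_\pm\subset\Sigma_\pm$. We compare two albedo operators by
\begin{equation}\label{norm}
\|\A_1-\A_2\|_{D}=\sup\big\{|(\A_1-\A_2)g(z)|:z\in D_-,\ |g|\leq1,\ \operatorname{supp}g\Subset D_+\big\}.
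\end{equation}

For elliptic equations, uniqueness was proved with exponential solutions by Sylvester and Uhlmann \cite{SU}, and for potentials in the plane by Bukhgeim \cite{B}. Partial data were treated in \cite{BU,KSU}. The case of an arbitrary patch in dimension at least three has recently been settled; see \cite{An,FK} and their references. For heat equations with time-dependent coefficients we mention the uniqueness theorem of Isakov \cite{I}, the stability estimates of Choulli and Kian \cite{CK}, the recovery of convection terms by Caro and Kian \cite{CaK}, and the partial data results in \cite{FKU}. In these works the diffusion acts in all spatial variables. In \eqref{kfp} it acts only in $v$, a variable in which there is no boundary to measure on.

For the linear Boltzmann equation, Choulli and Stefanov \cite{CS} recover coefficients from the singularities of the albedo kernel. A direction-dependent absorption is then determined only up to a large gauge \cite{ST}. Since \eqref{kfp} is hypoelliptic, it carries no ballistic singularity across $\Omega$. The closest works known to us are that of Chen, Li and Wang \cite{CLW}, on the deterioration of inverse transport in the Fokker--Planck limit, and that of Bal and Palacios \cite{BP}, on narrow beams for small angular diffusion. We are not aware of an earlier uniqueness theorem for \eqref{kfp} with general coefficients depending on all of $(t,x,v)$. We prove such theorems here, without smallness or analyticity assumptions.

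Our first results use a single direction $\omega\in S^{d-1}$. Choose $\theta>0$ and open sets $\Gamma_\pm\subset\{x\in\partial\Omega:\pm\omega\cdot\nu(x)>0\}$. Put
\begin{equation}\label{trans}
\begin{gathered}
\mathcal C=\{v:|v|>1/\theta,\ |v/|v|-\omega|<\theta\},\\
D_\pm=\Sigma_\pm\cap(\R\times\Gamma_\pm\times\mathcal C).
\end{gathered}
\end{equation}
A \emph{chord} is a component of the intersection of $\Omega$ with a line parallel to $\omega$. Let $U$ be the union of the chords going from $\Gamma_-$ to $\Gamma_+$. This set is open. If $\Gamma_\pm$ are the whole faces, then $\Omega\setminus U$ has measure zero by Sard's theorem.

\begin{thm}[Uniqueness for the absorption]\label{T1}
Let $d\geq1$, let $D_\pm$ be given by \eqref{trans}, and let $q_1,q_2$ be bounded complex Borel functions. If $\|\A_{0,q_1}-\A_{0,q_2}\|_D=0$, then $q_1=q_2$ almost everywhere in $\R\times U\times\R^d$.
\end{thm}

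\begin{thm}[Stability for the absorption]\label{T2}
In the same setting, suppose that $|q_1|,|q_2|\leq M$, and that $q_1-q_2$ is $M$-Lipschitz in $\R\times\Omega\times\R^d$ and vanishes for $|v|\geq M$. Let $U_0\subset U$ be compact. If $\varepsilon=\|\A_{0,q_1}-\A_{0,q_2}\|_D\in(0,1/2)$, then
\[
\sup_{\R\times U_0\times\R^d}|q_1-q_2|\leq C|\log\varepsilon|^{-1/12},
\]
where $C$ depends only on $\Omega,\gamma,\omega,\Gamma_\pm,\theta,U_0$ and $M$.
\end{thm}

We next let the force be unknown too. Call $(b,q)$ \emph{admissible} if both are real and, on $\R\times\overline\Omega\times\R^d$,
\[
b=b^\infty(t,x)+b^0(t,x,v),\qquad q=q^\infty(t,x)+q^0(t,x,v),
\]
where $b^\infty$ is bounded and Lipschitz, $q^\infty$ is bounded and continuous, $b^0\in C^1$, $q^0\in C^0$, and for some $M,\kappa>0$,
\[
|b^0|+|\nabla_{t,x,v}b^0|+|q^0|\leq Me^{-\kappa|v|}.
\]

\begin{thm}[Uniqueness from one patch]\label{T3}
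Let $d\geq2$, let $\Omega$ be convex, and let $\Gamma\subset\partial\Omega$ be open and nonempty. Put $D_\pm=\Sigma_\pm\cap(\R\times\Gamma\times\R^d)$. Two admissible pairs satisfy $\|\A_{b_1,q_1}-\A_{b_2,q_2}\|_D=0$ if and only if
\begin{equation}\label{gauge}
b_2=b_1+2\nabla_v\varphi,\qquad q_2=q_1-L_{b_1,0}\varphi-|\nabla_v\varphi|^2
\end{equation}
for a real function $\varphi$ on $\R\times\overline\Omega\times\R^d$ such that $\varphi$ and $\nabla_v\varphi$ are $C^1$, $\varphi$ decays exponentially in $v$ uniformly in $(t,x)$, and $\varphi=0$ for $x\in\Gamma$.
\end{thm}

\begin{cor}[Uniqueness for the force]\label{C}
If in addition $\Gamma=\partial\Omega$ and $q_1=q_2=0$, then equality of the albedo operators implies $b_1=b_2$.
\end{cor}

\begin{rem}
In Theorem \ref{T1} only fast particles are injected and detected, yet $q$ is found at every velocity. The same experiment for free transport gives only line integrals of $q$. Throughout the paper the friction and the diffusion coefficient are known, and the data are resolved in time. We do not treat the stationary problem, and we do not claim that the exponent $1/12$ is optimal.
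\end{rem}

As in \cite{SU,I}, we test the data against exponential solutions. Ours are positive, so conjugation by them is a change of probability measure, and the particle concentrates near a deterministic path. Such concentration is classical in the short-time analysis of diffusions \cite{Mo}. We choose paths that are very fast at the boundary but have a prescribed velocity at a prescribed interior point. For Theorems \ref{T1} and \ref{T2} the velocity has a turning point there, which produces an Abel transform in $v$. Its role resembles that of the critical point of the phase in \cite{B}. For Theorem \ref{T3} the particle returns to the patch, which produces an X-ray transform in $v$ with limited angles. We then follow the order of argument used for magnetic Schr\"odinger operators \cite{Su}: first the curl, then the gauge, then the potential.

Section 2 contains the proofs of Theorems \ref{T1} and \ref{T2}. Section 3 contains those of Theorem \ref{T3} and Corollary \ref{C}.

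\section{Uniqueness and stability for the absorption}

\subsection{Exponential solutions and their paths}

We use It\^o's formula and Girsanov's theorem \cite{KS}. The latter says that if $a$ is bounded and progressively measurable on a bounded time interval, then $\exp(\int a\cdot dW-\frac12\int|a|^2ds)$ is a martingale, and $W-\int a\,ds$ is a Brownian motion under the measure with this density. In particular, \eqref{sde} has a unique weak solution. It is strong Markov, and on bounded time intervals its law is equivalent to the law for $b=0$.

Let $\xi\in\R^d$, let $\eta:\R\to\R^d$ solve $\eta'=\gamma\eta-\xi$, and put
\[
h(t,x,v)=\exp\Big(\xi\cdot x+\eta(t)\cdot v-\int_{t_0}^t|\eta|^2ds\Big).
\]
Then $L_{0,0}h=0$. We write $\tP$ and $\tE$ for the law and expectation of the solution of
\begin{equation}\label{tilt}
dX_s=V_s\,ds,\qquad dV_s=(2\eta(s)+b(Z_s)-\gamma V_s)\,ds+\sqrt2\,dW_s.
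\end{equation}

\begin{lem}\label{conj}
For $z=(t,x,v)\in\Sigma_-$ and $g$ as in \eqref{albedo},
\[
h(z)^{-1}\A_{b,q}(hg)(z)=\tE_z\Big[g(Z_\tau)\exp\int_t^\tau(b\cdot\eta-q)(Z_s)\,ds\Big].
\]
\end{lem}

\begin{proof}
Along \eqref{sde} we have
\[
d\log h(Z_s)=b\cdot\eta\,ds+\sqrt2\,\eta\cdot dW_s-|\eta|^2ds.
\]
Apply Girsanov's theorem with $a=\sqrt2\,\eta$, noting that $\tau$ is bounded on $\{g(Z_\tau)\neq0\}$.
\end{proof}

Fix $z_0=(t_0,x_0,v_0)$ with $x_0\in\Omega$, a unit vector $\omega$, and a small $\delta>0$. We use two choices, for transmission and for reflection:
\begin{align*}
\text{(T)}\quad&\eta(t_0+s)=\delta^{-3}\omega\int_0^se^{\gamma r}dr,&&\xi=-\delta^{-3}\omega,&&p(r)=r^3/3;\\
\text{(R)}\quad&\eta(t_0+s)=\delta^{-2}\omega,&&\xi=\gamma\delta^{-2}\omega,&&p(r)=r^2.
\end{align*}
Let $z(t)=(t,x(t),v(t))$ solve $x'=v$, $v'=2\eta-\gamma v$, $z(t_0)=z_0$. If $\Psi_s$ is the affine flow of $\partial_t+v\cdot\nabla_x-\gamma v\cdot\nabla_v$, then
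\begin{equation}\label{path}
z(t_0+s)=\Psi_s(z_0)+(0,P(s)\omega,P'(s)\omega),\qquad P(0)=0.
\end{equation}
Here, with the limiting formulas if $\gamma=0$,
\begin{equation}\label{P}
P'(s)=\begin{cases}
2\delta^{-3}\gamma^{-2}(\cosh\gamma s-1)=\delta^{-3}s^2(1+O(s^2))&\text{in case (T)},\\
2\delta^{-2}\gamma^{-1}(1-e^{-\gamma s})=2\delta^{-2}s(1+O(s))&\text{in case (R)}.
\end{cases}
\end{equation}
Thus $r\mapsto x(t_0+\delta r)$ differs by $O(\delta)$, in $C^1$ on bounded intervals, from
\[
y(r)=x_0+p(r)\omega.
\]

We assume that there are numbers $r_0<r_-<0<r_+<r_1$ such that:
\begin{itemize}
\item[(i)] $y(r)\in\Omega$ for $r_-<r<r_+$;
\item[(ii)] $y(r)\notin\overline\Omega$ for $r\in[r_0,r_-)\cup(r_+,r_1]$;
\item[(iii)] $y$ crosses $\partial\Omega$ transversally at $r_\pm$.
\end{itemize}
In case (T) this holds for $x_0\in U$, with $y(r_\pm)\in\Gamma_\pm$. In case (R) it holds if $\Omega$ is convex and $\omega$ points from $x_0$ to a point of $\Gamma$, and then $y(r_-)=y(r_+)\in\Gamma$. The same $r_0,r_1$ serve for all $x_0$ in a small closed ball $B$. The estimates below are uniform for $t_0\in\R$, $x_0\in B$ and $v_0$ in a bounded set.

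\subsection{From the albedo operator to path integrals}

Let $N_\pm$ be the set of $(t,x,v)$ with $x\in\partial\Omega$ and
\[
|(t-t_0)/\delta-r_\pm|+|x-y(r_\pm)|+|\delta v-y'(r_\pm)|\leq c_0.
\]
We fix $c_0$ so small that, for all small $\delta$, the set $N_\pm$ is a compact subset of $D_\pm$ on which $|v|\geq c/\delta$ and
\[
t\in I_\delta:=[t_0+\delta r_0,t_0+\delta r_1].
\]
The sets $D_\pm$ are those of Theorem \ref{T1} in case (T), and those of Theorem \ref{T3} in case (R).

Start \eqref{tilt} at $z(t_0+\delta r_0)$, whose position lies outside $\overline\Omega$. Let $\sigma$ be the first time that $X$ meets $\overline\Omega$, and let $\tau$ be the first exit time after $\sigma$. Let $\chi$ be the indicator of $\{Z_\sigma\in N_-,\ Z_\tau\in N_+\}$, and define
\[
\J(b,q)=\tE\Big[\chi\exp\int_\sigma^\tau(b\cdot\eta-q)(Z_t)\,dt\Big].
\]
By the strong Markov property and Lemma \ref{conj},
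\begin{equation}\label{data}
\J(b,q)=\tE\big[\big(1_{N_-}h^{-1}\A_{b,q}(h1_{N_+})\big)(Z_\sigma)\big].
\end{equation}
The law of $Z_\sigma$ does not depend on $b$, since $b=0$ outside $\overline\Omega$. In both cases $|\log h|\leq C\delta^{-3}$ on $N_\pm$. Hence
\begin{equation}\label{Jdiff}
|\J(b_1,q_1)-\J(b_2,q_2)|\leq e^{C\delta^{-3}}\|\A_{b_1,q_1}-\A_{b_2,q_2}\|_D.
\end{equation}

\begin{lem}\label{conc}
Let $t_\pm\in I_\delta$ be the times at which $x(t)$ crosses $\partial\Omega$, and put $\Theta=\sup_{t\in I_\delta}|V_t-v(t)|$. Then
\begin{equation}\label{tail}
\tP(\Theta>a)\leq Ce^{-ca^2/\delta}\quad(a>0),\qquad \sup_{t\in I_\delta}|X_t-x(t)|\leq C\delta\Theta.
\end{equation}
There is $c_1>0$ such that, for small $\delta$, the following holds on the event $G=\{\delta\Theta\leq c_1\}$. We have $\chi=1$, the set of $t\in I_\delta$ with $X_t\in\Omega$ is $(\sigma,\tau)$, and
\[
|\sigma-t_-|+|\tau-t_+|\leq C\delta^2\Theta.
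\]
\end{lem}

\begin{proof}
The difference $Y=V-v$ starts at zero and solves $dY=(b-\gamma Y)dt+\sqrt2\,dW$. By Gronwall's inequality,
\[
\Theta\leq C\delta+C\sup_{t\in I_\delta}|W_t-W_{t_0+\delta r_0}|.
\]
The Gaussian bound for the Brownian maximum gives the first estimate in \eqref{tail}. Integrating $Y$ gives the second.

Consequently the curves $r\mapsto X_{t_0+\delta r}$ and $r\mapsto x(t_0+\delta r)$ are at distance at most $C\delta\Theta$ in $C^1([r_0,r_1])$. If $c_1$ and $\delta$ are small, both are close to $y$ on $G$. By (i)--(iii), each then crosses $\partial\Omega$ exactly twice, near $r_\pm$. By transversality their crossing parameters differ by at most $C\delta\Theta$. Decreasing $c_1$ ensures that $Z_\sigma\in N_-$ and $Z_\tau\in N_+$.
\end{proof}

For the rest of this section we take case (T), $b=0$ and $f=q_1-q_2$. We put $\varepsilon=\|\A_{0,q_1}-\A_{0,q_2}\|_D$.

\begin{prop}\label{lin}
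If $|q_1|,|q_2|\leq M$, then for small $\delta$,
\begin{equation}\label{linest}
\Big|\int_{I_\delta}\tE f(Z_t)\,dt\Big|\leq C\delta^2+e^{C\delta^{-3}}\varepsilon.
\end{equation}
\end{prop}

\begin{proof}
On $\{\chi=1\}$ we have $\tau-\sigma\leq C\delta$. Expanding the exponentials gives
\[
\J(0,q_2)-\J(0,q_1)=\tE\Big[\chi\int_\sigma^\tau f(Z_t)\,dt\Big]+O(\delta^2).
\]
On $G$ the expression in brackets equals $\int_{I_\delta}f(Z_t)dt$. The complement of $G$ has probability $O(e^{-c\delta^{-3}})$. Now use \eqref{Jdiff}.
\end{proof}

The velocity stays bounded for a time of order $\delta^{3/2}$, which is larger than the error $\delta^2$ in \eqref{linest}. To use this when $f$ is only measurable, we average in $z_0$. For $\psi\in C_c^\infty(\R\times B^\circ\times\R^d)$ put
\[
H(\alpha,\mu)=\int f(t,x+\alpha\omega,v+\mu\omega)\,\psi(t,x,v)\,dt\,dx\,dv.
\]
This function is smooth on $\R^2$, and it is bounded together with all its derivatives.

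\begin{prop}\label{avg}
If $\varepsilon=0$, then for every such $\psi$,
\begin{equation}\label{star}
\int_{r_0}^{r_1}H(r^3/3,r^2/\delta)\,dr=O(\delta)\qquad\text{as }\delta\to0.
\end{equation}
\end{prop}

\begin{proof}
Since $b=0$, we have $Z_{t_0+s}=z(t_0+s)+\zeta_s$. Here $\zeta_s$ is a centered Gaussian vector, its law does not depend on $z_0$, and $\tE|\zeta_s|^2\leq C\delta$.

Let $\psi_s=e^{d\gamma s}\psi\circ\Psi_{-s}$ and $w_s=(0,P(s)\omega,P'(s)\omega)$. By \eqref{path} and a change of variables,
\[
\int\tE f(Z_{t_0+s})\,\psi(z_0)\,dz_0=\int f(z+w_s)\,\tE\psi_s(z-\zeta_s)\,dz.
\]
Because $\zeta_s$ is centered, Taylor's formula gives
\[
\|\tE\psi_s(\cdot-\zeta_s)-\psi_s\|_{L^1}\leq C\tE|\zeta_s|^2\leq C\delta.
\]
Also $\|\psi_s-\psi\|_{L^1}\leq C|s|\leq C\delta$. The integral above is therefore $H(P(s),P'(s))+O(\delta)$.

For $s=\delta r$, \eqref{P} gives $P(s)=r^3/3+O(\delta^2)$ and $P'(s)=r^2/\delta+O(\delta)$. Integrate the estimate of Proposition \ref{lin} against $\psi$ and divide by $\delta$.
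\end{proof}

\subsection{Abel transforms}

We need three classical facts about fractional integrals, and include their short proofs.

\begin{lem}\label{abel}
\begin{itemize}
\item[(a)] Let $u\in C^1(\R)$, with $u$ and $u'$ bounded. If
\[
\int_0^\infty(u(\mu+r)-u(\mu))\,r^{-3/2}dr=0\qquad\text{for all }\mu\in\R,
\]
then $u$ is constant.
\item[(b)] Let $I$ be a bounded interval and $u\in L^\infty(I)$. If $\int_Iu(r)|s-r|^{-2/3}dr=0$ for almost every $s\in I$, then $u=0$.
\item[(c)] For bounded $u$ vanishing near $+\infty$, put $Ku(s)=\int_0^\infty u(s+r)r^{-1/2}dr$. Then $K^2u(s)=\pi\int_s^\infty u(r)\,dr$.
\end{itemize}
\end{lem}

\begin{proof}
The operator in (a) has the Fourier multiplier $-2\sqrt\pi(-ik)^{1/2}$, which is smooth and nonzero for $k\neq0$. Every function with Fourier transform in $C_c^\infty(\R\setminus\{0\})$ is thus the image of a Schwartz function under the transposed operator. It follows that $\widehat u$ is supported at zero. So $u$ is a bounded polynomial.

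For (b), multiply by $\overline{u(s)}$ and integrate over $I$. This gives $\int|k|^{-1/3}|\widehat{1_Iu}(k)|^2dk=0$.

Part (c) follows from Fubini's theorem and $\int_0^a r^{-1/2}(a-r)^{-1/2}dr=\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We first show that $f$ does not depend on $v\cdot\omega$. Replacing $\psi$ by $-\omega\cdot\nabla_v\psi$ shows that \eqref{star} also holds for $\partial_\mu H$. Along the curve $r\mapsto(r^3/3,r^2/\delta)$,
\[
\partial_\mu H=\frac{\delta}{2r}\frac{d}{dr}H-\frac{\delta r}{2}\,\partial_\alpha H.
\]
Fix $R\geq1$. By an integration by parts, the integral of $\partial_\mu H$ over the part of $[r_0,r_1]$ where $|r|\geq R\delta^{1/2}$ is $O(\delta^{1/2}/R+\delta)$. In the remaining part substitute $r=\delta^{1/2}\rho$. Dividing by $\delta^{1/2}$ and letting $\delta\to0$, we obtain
\[
\Big|\int_{-R}^R\partial_\mu H(0,\rho^2)\,d\rho\Big|\leq C/R,
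\]
with $C$ independent of $R$. Put $u(\mu)=H(0,\mu)$. Letting $R\to\infty$ and integrating by parts gives
\[
\int_0^\infty(u(r)-u(0))\,r^{-3/2}dr=0.
\]
We may translate $\psi$ in $v$ by any multiple of $\omega$. So $u$ satisfies the hypothesis of Lemma \ref{abel}(a), and $u'(0)=0$. Since $\psi$ and $B$ are arbitrary, $\omega\cdot\nabla_vf=0$ in the sense of distributions in $\R\times U\times\R^d$.

For $r_0\leq r\leq r_1$, the set $B+(r^3/3)\omega$ lies in $U\cup(\R^d\setminus\Omega)$. Therefore $H(r^3/3,\mu)$ is independent of $\mu$, and \eqref{star} yields $\int_{r_0}^{r_1}H(r^3/3,0)\,dr=0$. As $\psi$ is arbitrary, for almost every $(t,x,v)\in\R\times U\times\R^d$ we have
\[
\int f(t,x+\alpha\omega,v)\,|\alpha|^{-2/3}d\alpha=0,
\]
where the integral is over the chord through $x$. By Fubini's theorem, Lemma \ref{abel}(b) applies for almost every $(t,v)$ and almost every chord in $U$. Thus $f=0$ almost everywhere in $\R\times U\times\R^d$. \qed

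\subsection{Proof of Theorem \ref{T2}}

Cover $U_0$ by finitely many balls $B$, and let $|v_0|\leq3M+2$. The event $\{\Theta>1\}$ has probability $O(e^{-c/\delta})$. On its complement, both
\[
f(Z_{t_0+s})\quad\text{and}\quad f(t_0,x_0,v_0+\delta^{-3}s^2\omega),\qquad t_0+s\in I_\delta,
\]
vanish unless $|s|\leq C\delta^{3/2}$. For such $s$ the two arguments lie in $\R\times\Omega\times\R^d$. By \eqref{path}, \eqref{P} and \eqref{tail}, their distance is at most $C(\Theta+\delta)$. Since $\tE\Theta\leq C\delta^{1/2}$,
\[
\int_{I_\delta}\tE f(Z_t)\,dt=\delta^{3/2}\int_0^\infty f(t_0,x_0,v_0+r\omega)\,r^{-1/2}dr+O(\delta^2).
\]
We may assume that $\varepsilon$ is small, because $|f|\leq2M$. Apply Proposition \ref{lin} with $\delta^{-3}$ equal to a small fixed multiple of $|\log\varepsilon|$. This gives
\[
\Big|\int_0^\infty f(t_0,x_0,v_0+r\omega)\,r^{-1/2}dr\Big|\leq Ca,\qquad a=|\log\varepsilon|^{-1/6}.
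\]

Now fix $|v|\leq M$ and put $u(s)=f(t_0,x_0,v+s\omega)$. Then $|Ku|\leq Ca$ on $[0,2M]$, and $Ku=0$ on $[2M,\infty)$. Lemma \ref{abel}(c) gives $|\int_s^\infty u|\leq Ca$ for $s\geq0$. Since $u$ is $M$-Lipschitz,
\[
s|u(0)|\leq Ca+Ms^2\qquad(s>0).
\]
Taking $s=a^{1/2}$ completes the proof. \qed

\section{Uniqueness for the force}

In this section $\Omega$ is convex, $d\geq2$, and we use case (R). For $x_0\in\Omega$, let $S(x_0)\subset S^{d-1}$ be the nonempty open set of directions from $x_0$ to points of $\Gamma$. For $\omega\in S(x_0)$, let $\ell>0$ be such that $x_0+\ell\omega\in\Gamma$, so that $r_\pm=\pm\sqrt\ell$. For functions $k^\infty(t,x)$ and $k^0(t,x,v)$ put
\[
\mathcal Kk^\infty=\int_0^\ell k^\infty(t_0,x_0+s\omega)\frac{ds}{\sqrt s},\qquad
\mathcal Xk^0=\frac12\int_\R k^0(t_0,x_0,v_0+r\omega)\,dr.
\]
All limits below are taken as $\delta\to0$ with $z_0$ and $\omega$ fixed.

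\begin{lem}\label{limits}
Let $b$ be an admissible force. Let $k^\infty$ be bounded and continuous, and let $k^0$ be continuous with $|k^0|\leq Me^{-\kappa|v|}$. Define
\[
a_\delta=\delta^{-2}\int_{t_-}^{t_+}\omega\cdot b^\infty(t,x(t))\,dt,\qquad
w_\delta=\chi\exp\Big(\int_\sigma^\tau\eta\cdot b(Z_t)\,dt-a_\delta\Big).
\]
Then $\delta a_\delta\to\mathcal K(\omega\cdot b^\infty)$. Moreover, in $L^m(\tP)$ for every $m<\infty$,
\begin{gather}
\chi\,\delta^{-1}\int_\sigma^\tau k^\infty(t,X_t)\,dt\to\mathcal Kk^\infty,\qquad
\chi\,\delta^{-2}\int_\sigma^\tau k^0(Z_t)\,dt\to\mathcal Xk^0,\label{lim1}\\
w_\delta\to\exp\mathcal X(\omega\cdot b^0).\label{lim2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{tail}, the event $G'=\{\Theta\leq\delta^{1/4}\}$ has probability tending to one, and $\tE e^{m\Theta}$ stays bounded for every $m$. For small $\delta$ we have $G'\subset G$.

The substitution $t=t_0+\delta r$ gives the limit of $\delta a_\delta$. With Lemma \ref{conc}, it also gives the first limit in \eqref{lim1}, uniformly on $G'$. That random variable is bounded, so it converges in $L^m$.

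By \eqref{P}, we have $|V_t|\geq\delta^{-2}|t-t_0|-C-\Theta$ on $I_\delta$. Hence
\begin{equation}\label{dom}
\delta^{-2}\int_{I_\delta}|k^0(Z_t)|\,dt\leq C(1+\Theta).
\end{equation}
Substitute $t=t_0+\delta^2r/2$. For fixed $r$, the point $Z_t$ tends to $(t_0,x_0,v_0+r\omega)$ uniformly on $G'$. On that event the integrand is at most $Ce^{-\kappa|r|/2}$, and the range of $r$ tends to $\R$. So the second limit in \eqref{lim1} holds uniformly on $G'$. By \eqref{dom} it holds in $L^m$.

To prove \eqref{lim2}, we claim that on $\{\chi=1\}$,
\begin{equation}\label{fluct}
\Big|\delta^{-2}\int_\sigma^\tau\omega\cdot b^\infty(t,X_t)\,dt-a_\delta\Big|\leq C\Theta.
\end{equation}
On $G$, the endpoints of the two integrals differ by $O(\delta^2\Theta)$. Their common interval has length $O(\delta)$, and on it the integrands differ by $O(\delta\Theta)$. This proves the claim on $G$. Outside $G$, both terms are $O(1/\delta)$, while $\Theta>c_1/\delta$.

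By \eqref{fluct} and \eqref{lim1} with $k^0=\omega\cdot b^0$, the limit \eqref{lim2} holds in probability. By \eqref{fluct} and \eqref{dom}, we have $w_\delta\leq e^{C(1+\Theta)}$. This gives convergence in $L^m$.
\end{proof}

The next lemma is the usual Fourier slice argument for limited angles; compare \cite{N}.

\begin{lem}\label{xray}
Let $S\subset S^{d-1}$ be open and nonempty. Let $k:\R^d\to\R$ and $F:\R^d\to\R^d$ be continuous and exponentially decaying.
\begin{itemize}
\item[(a)] If $\int_\R k(v+r\omega)\,dr=0$ for all $v\in\R^d$ and $\omega\in S$, then $k=0$.
\item[(b)] If $\int_\R\omega\cdot F(v+r\omega)\,dr=0$ for all $v\in\R^d$ and $\omega\in S$, then $\partial_iF_j=\partial_jF_i$ for all $i,j$.
\end{itemize}
\end{lem}

\begin{proof}
The nonzero vectors $\zeta$ for which $\zeta^\perp$ meets $S$ form a nonempty open cone. For each of them, $S\cap\zeta^\perp$ spans $\zeta^\perp$. Take the Fourier transform of the line integrals in $v\in\omega^\perp$. On this cone we obtain $\widehat k(\zeta)=0$ in (a), and $\widehat F(\zeta)\in\mathbb C\zeta$ in (b). The functions $\widehat k$ and $\zeta_i\widehat F_j-\zeta_j\widehat F_i$ are real analytic, so they vanish identically.
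\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We first record the effect of a gauge. Suppose that $b_2=b_1+2\nabla_v\varphi$, with $\varphi,\nabla_v\varphi\in C^1$, and put
\[
q_3=q_2+L_{b_1,0}\varphi+|\nabla_v\varphi|^2.
\]
By Girsanov's theorem and It\^o's formula, the density of the law for $b_2$ with respect to that for $b_1$, up to a bounded stopping time $s\leq\tau$, is
\[
\exp\Big(\varphi(Z_s)-\varphi(z)-\int_t^s(L_{b_1,0}\varphi+|\nabla_v\varphi|^2)(Z_r)\,dr\Big).
\]
Therefore
\begin{equation}\label{gaugeA}
\A_{b_2,q_2}g=e^{-\varphi}\A_{b_1,q_3}(e^\varphi g).
\end{equation}
This proves the ``if'' part. Assume now that the data agree. By \eqref{Jdiff}, $\J(b_1,q_1)=\J(b_2,q_2)$ for all $z_0$, all $\omega\in S(x_0)$ and all small $\delta$.

\smallskip
\emph{Step 1: the force at infinite velocity.} On $\{\chi=1\}$ we have $\int_\sigma^\tau q_j\,dt=O(\delta)$. So Lemma \ref{limits} gives
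\begin{equation}\label{Jasym}
\log\J(b_j,q_j)=a_{\delta,j}+\mathcal X(\omega\cdot b_j^0)+o(1).
\end{equation}
Multiplying by $\delta$, we find $\mathcal K(\omega\cdot(b_1^\infty-b_2^\infty))=0$. Keep $t_0$, $\omega$ and the endpoint on $\Gamma$ fixed, and let $x_0$ run along the chord. Lemma \ref{abel}(c) shows that $\omega\cdot(b_1^\infty-b_2^\infty)=0$ on this chord. Since $S(x_0)$ spans $\R^d$, we get $b_1^\infty=b_2^\infty$.

\smallskip
\emph{Step 2: construction of the gauge.} Now $a_{\delta,1}=a_{\delta,2}$. By \eqref{Jasym} and Lemma \ref{xray}(b), the field $F=b_2^0-b_1^0$ has zero curl in $v$. For a unit vector $e$ put
\[
\varphi(t,x,v)=-\frac12\int_0^\infty e\cdot F(t,x,v+re)\,dr.
\]
Then $\varphi\in C^1$ and $2\nabla_v\varphi=F$. Since $d\geq2$, any two rays from $v$ can be joined by large circular arcs, on which $F$ is exponentially small. So $\varphi$ does not depend on $e$. Taking $e=v/|v|$ shows that $\varphi$ and $\nabla_{t,x}\varphi$ decay exponentially in $v$. Hence $(b_1,q_3)$ is admissible.

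\smallskip
\emph{Step 3: the absorption.} Insert \eqref{gaugeA} into \eqref{data}, and use that $\varphi=O(e^{-c/\delta})$ on $N_\pm$. With the process and the weight $w_\delta$ belonging to $b_1$, equality of the data gives
\[
\tE\Big[w_\delta\Big(e^{-\int_\sigma^\tau q_1\,dt}-e^{-\int_\sigma^\tau q_3\,dt}\Big)\Big]=O(e^{-c/\delta}).
\]
Write $q_3-q_1=k^\infty+k^0$. On $\{\chi=1\}$, the difference of exponentials equals
\[
(1+O(\delta))\int_\sigma^\tau(k^\infty+k^0)(Z_t)\,dt.
\]
Divide by $\delta$ and apply Lemma \ref{limits}. The limit of $w_\delta$ is positive, so $\mathcal Kk^\infty=0$. As in Step 1, $k^\infty=0$. Dividing instead by $\delta^2$ now gives $\mathcal Xk^0=0$, and $k^0=0$ by Lemma \ref{xray}(a). Thus $q_3=q_1$, which is \eqref{gauge}.

\smallskip
\emph{Step 4: the boundary values.} Fix $z\in D_-$. By \eqref{gaugeA} and equality of the data, multiplication by $e^{\varphi-\varphi(z)}$ does not change the positive measure $g\mapsto\A_{b_1,q_1}g(z)$ on $D_+$. Hence $\varphi=\varphi(z)$ on its support.

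This support contains every $z'\in D_+$ whose time is later than that of $z$. Indeed, choose a smooth curve through $\Omega$ with the times, positions and velocities of $z$ and $z'$ at its ends, and extend it slightly beyond $z'$. Wiener measure has full support. By equivalence of laws, $V$ stays as close as we wish to the velocity of this curve with positive probability. By transversality, $Z_\tau$ is then close to $z'$.

So $\varphi(z)=\varphi(z')$ for all such pairs. Sending the velocity of $z'$ to infinity gives $\varphi=0$ on $D_-$, and hence on $D_+$. By continuity, $\varphi=0$ for all $x\in\Gamma$. \qed

\subsection{Proof of Corollary \ref{C}}

By \eqref{gauge}, the bounded function $e^\varphi$ satisfies $L_{b_1,0}e^\varphi=0$. It equals one for $x\in\partial\Omega$.

The exit time is almost surely finite from every interior point. For $b=0$, the position after unit time is Gaussian with a fixed nondegenerate covariance. It therefore lies outside $\Omega$ with a probability bounded below independently of the starting point. The same holds for $b_1$ by the Cauchy--Schwarz inequality, since the Girsanov densities have uniformly bounded second moments. The Markov property then gives $\tau<\infty$ almost surely.

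It\^o's formula now yields $e^{\varphi(z)}=\E_z e^{\varphi(Z_\tau)}=1$ at every interior point $z$. Thus $\varphi=0$ and $b_1=b_2$. \qed

\end{document}
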